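\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\title{Hard AND-Functions Stay Hard in the Message Passing Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\OR}{\mathsf{OR}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\law}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
In the coordinator version of the message passing model, $k$ players with $n$-bit inputs talk to a coordinator over private channels. For a total or partial Boolean function $f$, let $R_k(f)$ be the randomized communication needed to evaluate $f$ on the bitwise AND of the inputs. Chattopadhyay and Mukhopadhyay proved that the Tribes function satisfies $R_k(\AND_m\circ\OR_\ell)=\Omega(k\ell m)$.

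We show that bounds of this kind follow from two-party hardness alone. For every $f$ and all $k,\ell\ge2$, we prove $R_k(f\circ\OR_\ell)=\Omega(k\ell\,R_2(f))$. Without the OR gates, we prove $R_k(f)=\Omega\big(kr^2/(n\log(4n/r))\big)$, where $r=R_2(f)$. In particular, every function of linear two-party complexity costs $\Theta(kn)$. We also show that the quadratic dependence on $r$ is optimal. The proofs use the information theoretic tools of Braverman et al.\ to simulate a $k$-party protocol by a much shorter two-party protocol.
\end{abstract}

\section{Introduction}

Randomized lower bounds are known for many functions in Yao's two-party model \cite{Yao}. Much less is known when the input is spread over $k$ players who use private channels. The standard setting for this question is the coordinator model of Dolev and Feder \cite{DF}. Each player has an $n$-bit input and a channel to a coordinator, who has no input, and one counts the bits sent on all channels. A lower bound in this model carries over to any network on $k$ nodes with a loss of $O(\log k)$.

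Phillips, Verbin and Zhang \cite{PVZ} obtained bounds of order $kn$ through symmetrization, a reduction from two-party problems. Woodruff and Zhang \cite{WZ12,WZ14} proved tight bounds for further problems, including counting distinct elements. Symmetrization did not settle Set-Disjointness, for which Braverman, Ellen, Oshman, Pitassi and Vaikuntanathan \cite{BEOPV} developed a multiparty form of information complexity. Chattopadhyay and Mukhopadhyay \cite{CM} combined that method with the two-party argument of Jayram, Kumar and Sivakumar \cite{JKS}. They proved that Tribes, the AND of $m$ instances of Set-Disjointness of size $\ell\ge2$, costs $\Omega(k\ell m)$. The Disjointness bound has also been carried to general graphs \cite{CR} and to a peer-to-peer model \cite{RU}.

Disjointness and Tribes are both \emph{AND-functions}: the task is to compute $f(X^1\wedge\dots\wedge X^k)$, where the AND is bitwise. Write $R_k(f)$ for the bounded-error public-coin complexity of this task. Disjointness is the case $f=\OR_n$, and Tribes is $f=\AND_m\circ\OR_\ell$. In both cases the multiparty bound was obtained by reworking a particular two-party proof. It is natural to ask whether the two-party \emph{bound}, however it was proved, already implies the multiparty one.

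Our first theorem gives a positive answer for any function placed on top of Disjointness instances. Functions may be partial throughout, and all implied constants are absolute.

\begin{theorem}\label{thm:composed}
For every Boolean function $f$ and all $k,\ell\ge2$,
\[ R_k(f\circ\OR_\ell)=\Omega\big(k\,\ell\,R_2(f)\big). \]
\end{theorem}

The second theorem assumes nothing about the form of the function.

\begin{theorem}\label{thm:general}
Let $f$ be a non-constant Boolean function on $n$ bits and let $r=R_2(f)$. For every $k\ge2$,
\[ R_k(f)=\Omega\left(\frac{k\,r^2}{n\log(4n/r)}\right). \]
In particular, $R_2(f)=\Omega(n)$ implies $R_k(f)=\Theta(kn)$.
\end{theorem}

One would like to replace this bound by $\Omega(kr)$. That statement is false, and the exponent $2$ is the right one.

\begin{theorem}\label{thm:tight}
For all integers $1\le r\le n$ there is a partial function $f$ on $n$ bits such that $R_2(f)=\Omega(r)$ and, for every $k\ge2$,
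\[ R_k(f)=O\big((k+r+kr^2/n)\log(4n/r)\big). \]
\end{theorem}

The lower bounds $\Omega(k)$ and $\Omega(r)$ are easy. Hence the least value of $R_k(f)$ among functions with $R_2(f)=\Omega(r)$ is $k+r+kr^2/n$, within a factor $O(\log(4n/r))$ in each direction, for all $k$, $r$ and $n$.

Here are some consequences of Theorems~\ref{thm:composed} and~\ref{thm:general}.
\begin{enumerate}
\item \emph{Other outer functions.} Let $R^{\mathrm{dt}}$ denote randomized query complexity. Apply Theorem~\ref{thm:composed} to $f\circ\OR_2$, and compare with the protocol that simulates a decision tree. For $\ell\ge4$ this gives
\begin{equation}\label{eq:sandwich}
\Omega\big(k\ell\,R_2(f\circ\OR_2)\big)\le R_k(f\circ\OR_\ell)\le O\big(k\ell\,R^{\mathrm{dt}}(f)\big).
\end{equation}
So if the naive protocol is optimal for $k=\ell=2$, it is optimal for all $k\ge2$ and $\ell\ge4$.

\item \emph{Tribes.} The two-party problem for $\AND_m\circ\OR_2$ contains Disjointness on $m$ elements, which costs $\Omega(m)$ \cite{KS}. Thus the theorem of \cite{CM} is the case $f=\AND_m$ of \eqref{eq:sandwich}, with Theorem~\ref{thm:general} covering $\ell=2,3$.

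\item \emph{Deeper formulas.} Let $T$ be a balanced alternating AND-OR tree of depth $d$ with $n$ leaves, whose lowest gates are ORs. Jayram, Kopparty and Raghavendra \cite{JKR} proved $R_2(T)=\Omega(n/4^d)$. Hence $R_k(T)\ge kn/2^{O(d)}$, which is tight at every constant depth. Tribes is the case $d=2$.

\item \emph{The binary AND-OR tree.} Let $T$ be as above with all fan-ins equal to two, and let $\alpha=\log_2((1+\sqrt{33})/4)\approx0.754$. G\"o\"os and Jayram \cite{GJ} proved a two-party lower bound of $\widetilde\Omega(n^\alpha)$ for a partition of the leaves, and $R^{\mathrm{dt}}(T)=O(n^\alpha)$ \cite{SW}. Theorem~\ref{thm:composed}, applied to $T$ without its lowest level, gives $R_k(T)=k\cdot\widetilde\Theta(n^\alpha)$.
\end{enumerate}

\section{Overview \& comparison with previous work}

\noindent{\bf Brief Summary:} The proofs in \cite{BEOPV,CM} show that a cheap protocol is insensitive to a typical coordinate. They then find a coordinate to which a correct protocol must be sensitive, and this second step depends on the function. We keep the first step and replace the second by a simulation. Alice and Bob spread their inputs over the $k$ players. Insensitivity implies that the players' messages can be predicted well from public data. Alice and Bob therefore sample the transcript with public coins and communicate only to correct the prediction. The simulation does not use the correctness of the protocol, so it applies to every $f$.

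\smallskip
\noindent{\bf More Detailed Account:} Describe each input by its set of zeros, so that the answer depends on the union of the sets. If one player receives all of Alice's set, a protocol may identify that player and ignore the rest. We therefore give each element to a random \emph{holder}. Following \cite{BEOPV}, we hide these rare elements among common ones, which are selected by random \emph{switches} and given to about half of a team of players. Section~\ref{sec:structure} shows that a protocol of cost $c$ then has total sensitivity of order $c/k$, when the switches are unbiased. The inequalities behind this come from \cite{BJKS,BEOPV,CM}. We need them around an arbitrary two-party input and under stronger conditioning.

Common elements must already belong to the union. For $f\circ\OR_2$ they are free, since one position in each pair can be made common without deciding the value of the pair. This gives the factor $k$ in Theorem~\ref{thm:composed}. The factor $\ell$ comes from hiding the real input among dummies, using the exchange of two positions from \cite{JKS} and a random self-reduction in the spirit of \cite{GP}. For general $f$, Alice and Bob obtain common elements by revealing a $\delta$ fraction of their inputs. They pay about $\delta n$ for this and about $c/(\delta k)$ for the simulation. Balancing the two costs gives Theorem~\ref{thm:general}. We control correlations between coordinates by conditioning on a random sample, as in \cite{RT}.

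It remains to pass from information to communication. The compression scheme of Barak, Braverman, Chen and Rao \cite{BBCR} loses a polylogarithmic factor, and compression to external information with constant overhead is impossible in general \cite{GKR}. Our scheme follows \cite{BBCR} in sampling a predicted path and correcting it. The expensive part is to say \emph{where} a correction occurs. We let each player emit random \emph{ticks} at a rate proportional to its current deviation from the prediction. Ticks increase the sensitivity by only a constant factor, so they too can be predicted. Their predicted rate is a public clock, relative to which corrections have short descriptions.

For two parties, Sawettamalya \cite{Saw} recently proved a composition theorem for arbitrary inner functions that scales with the total influence of the outer function, up to an additive loss. The case $k=2$ of Theorem~\ref{thm:composed} is specific to Disjointness as the inner function, but scales with $R_2(f)$ and has no additive loss.

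\section{Preliminaries}

We write $a\lesssim b$ for $a=O(b)$. Logarithms are natural unless a base is shown.

\smallskip
\noindent\textbf{Communication complexity.} In each \emph{step} of a protocol, the coordinator picks a player, sends it one bit and receives a one-bit \emph{reply}. The coordinator acts on the whole transcript $\Pi$ and announces the output. Player $i$ acts on its input and its \emph{view} $\Pi^i$, the bits on its own channel. Coins are public and the error is at most $1/3$. The cost is the largest number of steps on any input. Protocols with self-delimiting messages, as in \cite{BEOPV}, take this form after padding with dummy bits, at a constant factor in cost. Up to a constant factor, $R_2$ is the usual two-party complexity. Also $R_2(f)\le\min\{2n,R_k(f)\}$.

We close each complete view with an end marker, which makes the views prefix-free. Hence a deterministic protocol of cost $c$ satisfies, under any input distribution,
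\begin{equation}\label{eq:entropy}
\sum_i\Ent(\Pi^i)\lesssim c+k,
\end{equation}
where $\Ent$ denotes entropy.

From now on an input is described by its \emph{set of zeros}, and sets are identified with their indicator vectors. A group of positions is \emph{covered} if it lies in the union of the players' sets. An OR gate outputs $0$ exactly when its block of positions is covered.

\begin{observation}\label{obs:k}
If $f$ is not constant, then $R_k(f)\ge k/3$.
\end{observation}
\begin{proof}
Take two sets with different answers. Give one or the other to a random player, and give the empty set to everyone else. With probability at least $1-c/k$, a protocol of cost $c$ does not address this player when all sets are empty. In that event the two runs coincide. Their acceptance probabilities must differ by at least $1/3$.
\end{proof}

\noindent\textbf{Information theory.} We write $\I[A:B\mid C]$ for mutual information, $D(P\|Q)$ for relative entropy and $\law{U\mid C}$ for the law of $U$ given $C$. The Hellinger distance $h$ is defined by $h^2(P,Q)=1-\sum_\omega\sqrt{P(\omega)Q(\omega)}$. A number $p\in[0,1]$ also stands for the law of a bit with mean $p$. The distance $h$ is a metric. Its square is jointly convex, does not increase under data processing, and is at most both $D/2$ and the statistical distance.

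\begin{fact}\label{fact}
\begin{enumerate}
\item[(i)] If $A$ takes each of the values $a,a'$ with probability at least $\delta$, then $\I[A:V]\ge\delta\,h^2(\law{V\mid a},\law{V\mid a'})$.
\item[(ii)] If $P\le tQ$ with $t\ge2$, then $D(P\|Q)\lesssim h^2(P,Q)\log t$. In particular, if $A$ is uniform on at most six values, then $\I[A:V]\lesssim\max_{a,a'}h^2(\law{V\mid a},\law{V\mid a'})$.
\item[(iii)] Let $P,P'$ be laws of root-to-leaf paths in a finite tree. Let $P(v)$ be the probability of reaching the internal node $v$, and let $P_v$ be the law of the next edge. Then
\[ h^2(P,P')=\sum_v\sqrt{P(v)P'(v)}\,h^2(P_v,P'_v). \]
\item[(iv)] (Pythagorean lemma \cite{BJKS}.) Let $\alpha,\alpha',\beta,\beta'$ be non-negative functions such that $\alpha\beta$, $\alpha\beta'$, $\alpha'\beta$ and $\alpha'\beta'$ are probability laws. Then
\[ h^2(\alpha\beta,\alpha\beta')+h^2(\alpha'\beta,\alpha'\beta')\le2h^2(\alpha\beta,\alpha'\beta'). \]
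\end{enumerate}
\end{fact}
\begin{proof}
Part (i) follows from $D\ge2h^2$ and the triangle inequality through the law of $V$. Part (ii) follows from $u\log u-u+1\lesssim(\sqrt u-1)^2\log t$ on $[0,t]$, together with convexity. The sum in (iii) telescopes. Part (iv) follows from $\alpha+\alpha'\ge2\sqrt{\alpha\alpha'}$.
\end{proof}

\begin{lemma}\label{lem:bit}
Let $P,P'$ be two laws of a pair $(A,U)$, where $A$ is a bit with the same marginal under both. For $0<\delta\le1/2$,
\[ \I_P[A:U]\lesssim\delta+\big(\I_{P'}[A:U]+h^2(P,P')\big)\log(1/\delta). \]
\end{lemma}
\begin{proof}
If some value of $A$ has probability below $\delta^2$, then $\I_P[A:U]\le\Ent(A)\lesssim\delta$. Otherwise $P\le\delta^{-2}P_A\otimes P_U$. Apply Fact~\ref{fact}(ii), then
\[ h(P,P_A\otimes P_U)\le h(P',P_A\otimes P'_U)+2h(P,P'), \]
and finally $h^2(P',P_A\otimes P'_U)\le\I_{P'}[A:U]$.
\end{proof}

\section{Lower bounds for AND-functions in the message passing model}

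We first define embeddings and their information cost. We then give three embeddings of small cost: one for the factor $\ell$, one for the factor $k$, and one for general functions. Section~\ref{sec:comm} turns them into two-party protocols.

\subsection{Embeddings}

Let Alice and Bob hold sets $x,y\subseteq[n]$. The pair $\xi=(x,y)$ is drawn from an arbitrary distribution $\mu$ on the valid two-party inputs for $f$.

\begin{definition}[Embedding]
An embedding of $f$ into a function $g$ assigns disjoint teams of players $K_A$ and $K_B$ to Alice and Bob. Put $K=K_A\cup K_B$. In an opening phase, Alice and Bob toss public coins and exchange an expected number $c_0$ of bits. Let $\Gamma$ be the record of these coins and bits. The embedding specifies random inputs $X^1,\dots,X^k$ with the following properties.
\begin{enumerate}
\item The answer for $g$ on $X^1,\dots,X^k$ equals the answer for $f$ on $x,y$.
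\item The $X^i$ are independent given $(\xi,\Gamma)$. For $i\notin K$, the input $X^i$ is determined by $\Gamma$.
\item Each $i\in K$ has a \emph{context} $C_i$, determined by $\Gamma$, and a \emph{secret} $Y_i$, determined by $\Gamma$ and the input of the party who owns $i$. The law $\law{X^i\mid\xi,\Gamma}$ depends only on $(C_i,Y_i)$.
\end{enumerate}
Each $i\in K$ also has a \emph{refined context} $C_i'$, which is determined by $\Gamma$ and determines $C_i$.
\end{definition}

Run a deterministic protocol $\Pi$ on these inputs. Let $v$ be a prefix of the view of player $i\in K$ after which a reply is due. Define
\[ p_v=\Pr[\text{reply}=1\mid C_i,Y_i,v],\qquad q_v=\Pr[\text{reply}=1\mid C_i,v],\qquad d_v=h^2(p_v,q_v). \]
Probabilities conditioned on null events are fixed arbitrarily. Just before this reply we insert a \emph{tick}, a bit drawn with fresh randomness that equals $1$ with probability $d_v/2$. Ticks do not affect the protocol. Let $\widehat\Pi^i$ be the view with its ticks.

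\begin{definition}[Information cost]
The information cost of $\Pi$ under the embedding is
\[ \IC(\Pi)=c_0+\sum_{i\in K}\Big(\I[Y_i:\Pi^i\mid C_i]+\I[Y_i:\widehat\Pi^i\mid C_i']\Big). \]
\end{definition}

\begin{observation}\label{obs:local}
Given $\xi$, $\Gamma$, the whole transcript so far and all ticks so far, the reply due at $v$ equals $1$ with probability $p_v$.
\end{observation}

Indeed, the inputs are independent given $(\xi,\Gamma)$. The inputs that produce a given transcript prefix form a product set, whose $i$th factor depends only on $v$. The ticks carry no further information about the inputs.

The next lemma bounds the effect of ticks on Hellinger distance.

\begin{lemma}\label{lem:ticks}
Let $P,P'$ be two laws of a view, with reply probabilities $p_v,p'_v$, and let $q_v,q'_v\in[0,1]$. Obtain $\widehat P,\widehat P'$ by inserting ticks with probabilities $h^2(p_v,q_v)/2$ and $h^2(p'_v,q'_v)/2$ respectively. Then
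\[ h^2(\widehat P,\widehat P')\le2h^2(P,P')+\sum_v\sqrt{P(v)P'(v)}\,h^2(q_v,q'_v). \]
\end{lemma}
\begin{proof}
For $a,b\le1/2$ we have $|\sqrt{1-a}-\sqrt{1-b}|\le|\sqrt a-\sqrt b|$, so $h^2(a,b)\le(\sqrt a-\sqrt b)^2$. The squared distance $e_v$ between the two tick laws at $v$ therefore satisfies
\[ e_v\le\tfrac12\big(h(p_v,q_v)-h(p'_v,q'_v)\big)^2\le h^2(p_v,p'_v)+h^2(q_v,q'_v). \]
Given a complete view $\tau$, the ticks are independent. Hence
\[ h^2(\widehat P,\widehat P')=1-\sum_\tau\sqrt{P(\tau)P'(\tau)}\prod_{v\prec\tau}(1-e_v)\le h^2(P,P')+\sum_v\sqrt{P(v)P'(v)}\,e_v, \]
using Cauchy--Schwarz on the views that extend $v$. Fact~\ref{fact}(iii) finishes the proof.
\end{proof}

In two of our embeddings, public coins mask the secrets completely. Their information cost is then bounded by a sensitivity.

\begin{lemma}\label{lem:mask}
Suppose that $C_i'=C_i$ and that $Y_i$ is independent of $\xi$ given $C_i$. Suppose also that $Y_i$ is determined by $\xi$, $C_i$ and a family $N=(N_j)$ of public coins which, given $(\xi,C_i)$, are independent and each uniform on at most six values. Then the contribution of player $i$ to $\IC(\Pi)$ is at most a constant times
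\[ \E\sum_j\max_{a,a'}h^2\big(\law{\Pi^i\mid\xi,C_i,N_{-j},N_j=a},\law{\Pi^i\mid\xi,C_i,N_{-j},N_j=a'}\big). \]
\end{lemma}
\begin{proof}
The independence assumptions and the chain rule give
\[ \I[Y_i:\Pi^i\mid C_i]\le\I[Y_i:\widehat\Pi^i\mid C_i]\le\I[N:\widehat\Pi^i\mid\xi,C_i]\le\sum_j\I[N_j:\widehat\Pi^i\mid\xi,C_i,N_{-j}]. \]
Apply Fact~\ref{fact}(ii) and then Lemma~\ref{lem:ticks}, which is applicable by Observation~\ref{obs:local}. Changing $N_j$ leaves $C_i$ fixed, so $q_v=q'_v$.
\end{proof}

\subsection{Direct sum}

A \emph{random split} of a finite index set is a subset $L$ chosen as follows. Pick $\rho$ uniformly in $[0,1]$, and include each index independently with probability $\rho$. Let $L_j$ and $\bar L_j$ be the sets of indices other than $j$ that lie inside and outside $L$. Then $L_j$ is distributed as the set of predecessors of $j$ in a uniformly random order. The following is the usual direct sum inequality \cite{BBCR,BEOPV}.

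\begin{lemma}\label{lem:sum}
Let $(A_j,B_j)_j$ be independent pairs and let $V$ be any random variable. Let $L$ be an independent random split, and put $E_j=(L_j,A_{L_j},B_{\bar L_j})$. Then
\[ \sum_j\big(\I[A_j:V\mid B_j,E_j]+\I[B_j:V\mid A_j,E_j]\big)\le2\Ent(V). \]
\end{lemma}
\begin{proof}
Fix an order. By independence, $\I[A_j:V\mid A_{<j},B_{\ge j}]\le\I[A_j:V\mid A_{<j},B]$, and these terms add up to $\I[A:V\mid B]$. Likewise $\I[B_j:V\mid A_{\le j},B_{>j}]\le\I[B_j:V\mid A,B_{>j}]$, and these add up to $\I[B:V\mid A]$. Average over the order.
\end{proof}

\begin{proposition}\label{prop:ell}
For $k=2$ and $\ell\ge6$ there is an embedding of $f$ into $f\circ\OR_\ell$ under which every deterministic protocol of cost at most $c$ has $\IC(\Pi)\lesssim c/\ell$.
\end{proposition}
\begin{proof}
Alice owns player 1 and Bob owns player 2. Cut each block into $t=\lfloor\ell/3\rfloor\ge2$ triples, each identified with $\{0,1,2\}$, and give the leftover positions to both players. A triple is in \emph{state} $(a,b)$ if player 1 holds all of it except $a$ and player 2 holds all of it except $b$. It is covered exactly when $a\ne b$.

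For each block $j$, public coins choose a uniformly random \emph{real} triple and a uniformly random permutation $N_j$ of $\{0,1,2\}$. The real triple gets the state $(N_j(x_j),N_j(2y_j))$. The other triples are \emph{dummies} and get independent uniformly random states with $a\ne b$. Thus block $j$ is covered exactly when $j\in x\cup y$.

Let $L$ be a public random split of all triples. For a dummy in $L$, the value $a$ is a public coin and $b$ is private. For a dummy outside $L$, the roles are reversed. All contexts consist of $L$, the positions of the real triples and the public values of the dummies. The secrets are $Y_1=(N_j(x_j))_j$ and $Y_2=(N_j(2y_j))_j$. This is an embedding with $c_0=0$, and Lemma~\ref{lem:mask} applies to both players.

Fix $\xi$. The real state of block $j$ is uniform on a set $\Sigma_j$, which is either the three equal states or the six unequal states. Pick distinct triples $w,w'$ of block $j$ at random, and regard its remaining triples as dummies. Condition on the positions and states of the real triples in the other blocks. For every dummy other than $w,w'$, condition also on its membership in $L$ and its public value. Let $P(s,s')$ be the resulting law of $\Pi$ when $w,w'$ are put in states $s,s'$. Define
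\[ \gamma_j=\E\max_{s',s''}h^2\big(P(s,s'),P(s,s'')\big)=\E\max_{s',s''}h^2\big(P(s',s),P(s'',s)\big). \]
Here the expectation is over $w,w'$, the conditioning and a uniform $s\in\Sigma_j$, and the maxima are over all nine states. The two expressions agree because $w$ and $w'$ are exchangeable.

Apply Lemma~\ref{lem:sum} to the states of the dummies, with all real positions and states fixed. By Fact~\ref{fact}(i), the term of a dummy $w'$ bounds, up to a constant, the squared distance between the transcript laws for any two unequal states at $w'$ that share a coordinate. Such pairs connect all six unequal states.

The two inputs are independent under our conditioning, so $P(s,(a,b))$ factors as $\alpha_a\beta_b$. For $a\neq b$, Fact~\ref{fact}(iv) then bounds the distance between the states $(a,b)$ and $(a,a)$ in terms of the distance between $(a,b)$ and $(b,a)$. The term of $w'$ therefore controls all nine states, and
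\[ (t-1)\sum_j\gamma_j\lesssim\Ent(\Pi)\lesssim c. \]

For $s_1,s_2\in\Sigma_j$ and any $s'$, use the triangle inequality along
\[ P(s_1,s'),\quad P(s_1,s_1),\quad P(s_2,s_1),\quad P(s_2,s'). \]
Since $|\Sigma_j|\le6$, this gives $\E\max_{s_1,s_2,s'}h^2(P(s_1,s'),P(s_2,s'))\lesssim\gamma_j$. Take $w$ to be the real triple and average over the private value at $w'$. By convexity, the $j$th term in Lemma~\ref{lem:mask} is $O(\gamma_j)$. Summing over $j$ and averaging over $\xi$ proves the proposition.
\end{proof}

\subsection{Structural properties}\label{sec:structure}

For the rest of Section 4, let $k\ge5$, let $c\ge k/3$, and let $\Pi$ be a deterministic protocol of cost at most $c$. Fix teams $K_A,K_B$ of $\lfloor(k-1)/2\rfloor$ players each. The remaining one or two players are \emph{spare}.

Let $0<\delta\le1/2$, and fix maps $\phi_j^A,\phi_j^B:\{0,1\}\to\{0,1\}$ for $j\in[n]$. Independently for each $j$, draw a \emph{switch} $M_j\in\{0,1\}$ with mean $\delta$ and a uniformly random pair of \emph{holders} $Z_j\in K_A\times K_B$. Each player $i$ gets a symbol $S^i_j\in\{0,1,*\}$:
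\begin{itemize}
\item a spare player gets $M_j$;
\item the holder in $K_A$ gets $\phi^A_j(M_j)$, and the holder in $K_B$ gets $\phi^B_j(M_j)$;
\item every other player gets $M_j$ or $*$ according to an independent fair coin.
\end{itemize}
The input of each player is some fixed function of its own symbols. Write $B_i=\{j:i\in Z_j\}$. With $L$ an independent random split of $[n]$, define the local and global conditionings
\[ E^i_j=(Z_{-j},L_j,M_{L_j},S^i_{\bar L_j}),\qquad G_j=\big(Z_{-j},L_j,M_{-j},(S^i_{\bar L_j})_{i\in[k]}\big). \]
Note that $G_j$ determines $E^i_j$ and is independent of everything drawn for coordinate $j$.

A \emph{random move} is a tuple $(z,z',i,i')$ chosen as follows. The pair $z\in K_A\times K_B$ is uniform, and $i$ is a random one of its two entries. The player $i'$ is a random other member of the team of $i$, and $z'$ is $z$ with $i$ replaced by $i'$. Below, conditioning on $z,m$ means $Z_j=z$ and $M_j=m$.

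\begin{lemma}\label{lem:sens}
For a random move and each $m\in\{0,1\}$,
\begin{align}
\sum_j\E\,h^2\big(\law{\Pi\mid G_j,z,m},\law{\Pi\mid G_j,z',m}\big)&\lesssim\frac c{\delta k},\label{eq:move}\\
\sum_j\E\,h^2\big(\law{\Pi^i\mid E^i_j,z,0},\law{\Pi^i\mid E^i_j,z,1}\big)&\lesssim\frac c{\delta k}.\label{eq:switch}
\end{align}
\end{lemma}
\begin{proof}
\emph{The view of a non-holder.} Fix $j$, $z$, a player $u\in K\setminus z$ and the value of $E^u_j$. Let $V_{ms}$ be the law of $\Pi^u$ when the other players' symbols at $j$ are drawn according to $z,m$, and $S^u_j$ is set to $s$. The input of $u$ is now independent of the other inputs, so
\[ V_{ms}(v)=\alpha_m(v)\beta_s(v). \]
Here $\beta_s(v)$ is the probability that the input of $u$ is consistent with the view $v$. The factor $\alpha_m(v)$ is the probability that the rest of the system produces $v$ when $u$ replies according to $v$.

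Let $\iota$ be the sum of $\I[M_j:\Pi^u\mid S^u_j]$ and $\I[S^u_j:\Pi^u\mid M_j]$ under the fixed values of $z$ and $E^u_j$. By Fact~\ref{fact}(i), consecutive laws in the list $V_{00},V_{0*},V_{1*},V_{11}$ have squared distance $O(\iota/\delta)$. By Fact~\ref{fact}(iv),
\[ h^2(V_{00},V_{01})+h^2(V_{10},V_{11})\le2h^2(V_{00},V_{11}). \]
Hence any two of the six laws $V_{ms}$ have squared distance $O(\iota/\delta)$.

Let $\Delta_j$ be the largest of these squared distances, averaged over $E^u_j$, a uniform $z$ and a uniform $u\in K\setminus z$. Apply Lemma~\ref{lem:sum} to the pairs $(M_j,S^u_j)$ given $Z$, and sum over $u$. Since $|K|-2\ge k/3$, inequality \eqref{eq:entropy} gives
\begin{equation}\label{eq:Delta}
\sum_j\Delta_j\lesssim\frac1{\delta k}\sum_u\Ent(\Pi^u)\lesssim\frac c{\delta k}.
\end{equation}

\emph{From views to transcripts.} Now condition on $G_j,z,m$ and set $S^u_j=s$. A transcript $\tau$ has probability $\alpha^*(\tau)\beta_s(\tau^u)$. The factor $\beta_s$ is the same as above, and $\alpha^*(\tau)$ is the probability that all other inputs are consistent with $\tau$. Changing $s$ to $s'$ therefore moves the law of $\Pi$ by the squared distance
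\[ \frac12\sum_v\Big(\sum_{\tau:\tau^u=v}\alpha^*(\tau)\Big)\Big(\sqrt{\beta_s(v)}-\sqrt{\beta_{s'}(v)}\Big)^2. \]
Averaged over $G_j$ given $E^u_j$, the inner sum is $\alpha_m(v)$. So the average of the whole expression is $h^2(V_{ms},V_{ms'})$.

To prove \eqref{eq:move}, pass from $z$ to $z'$ through the experiment in which both $i$ and $i'$ get the holder's symbol. This experiment differs from that of $z$ only in the symbol of the non-holder $i'$. It differs from that of $z'$ only in the symbol of the non-holder $i$. Both $(z,i')$ and $(z',i)$ are distributed as $(z,u)$ above. By convexity, each of the two squared distances has mean at most $\Delta_j$. The triangle inequality and \eqref{eq:Delta} give \eqref{eq:move}.

For \eqref{eq:switch}, replace $z$ by $z'$ in both laws. By \eqref{eq:move}, convexity and data processing, the squared distances incurred add up to $O(c/(\delta k))$. Under $z'$ the player $i$ is a non-holder, so both new laws are mixtures of the laws $V_{ms}$ for this player. Their mean squared distance is at most $\Delta_j$.
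\end{proof}

\subsection{Lower bounding $f\circ\OR_2$}

\begin{proposition}\label{prop:k}
There is an embedding of $f$ into $f\circ\OR_2$ under which $\IC(\Pi)\lesssim c/k$.
\end{proposition}
\begin{proof}
Take $\delta=1/2$, $\phi^A_j(m)=m\oplus x_j$ and $\phi^B_j(m)=m\oplus y_j$. Name the positions of block $j$ as $(j,0)$ and $(j,1)$, and let
\[ X^i=\{(j,S^i_j):S^i_j\ne*\}. \]
A spare player covers $(j,M_j)$. The other position is covered exactly when $j\in x\cup y$.

The public coins are $M,Z,L$ and the symbols of the non-holders in coordinates outside $L$. No bits are exchanged. For $i\in K$, put
\[ C_i=C_i'=\big(Z,L,M_{L\setminus B_i},S^i_{[n]\setminus(L\cup B_i)}\big),\qquad Y_i=S^i_{B_i}. \]
This is an embedding. The secret $Y_i$ is uniform given $(\xi,C_i)$, and Lemma~\ref{lem:mask} applies with $N=M_{B_i}$.

Fix $\xi$. On $B_i$, the switches and the symbols of $i$ determine each other. So for $j\in B_i$, conditioning on $(C_i,N_{-j})$ amounts to conditioning on $E^i_j$, on $Z_j$, and on whether $j\in L$. The last of these does not affect the law of $\Pi^i$. The sum over $i$ of the bounds from Lemma~\ref{lem:mask} is therefore twice the left side of \eqref{eq:switch}, averaged over $\xi$.
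\end{proof}

\subsection{Lower bounding a general function}

\begin{proposition}\label{prop:gen}
For every $0<\delta\le1/2$ there is an embedding of $f$ into itself under which
\[ \IC(\Pi)\lesssim\delta n+\frac c{\delta k}\log\frac1\delta. \]
\end{proposition}

Take every $\phi_j^A$ and $\phi_j^B$ to be the constant $1$. Write $\xi^i=x$ for $i\in K_A$ and $\xi^i=y$ for $i\in K_B$. Spare players get the empty set. For $i\in K$, put
\[ X^i=\{j\in\xi^i:S^i_j=1\},\qquad Y_i=\xi^i_{B_i}. \]
The union of the inputs is $x\cup y$. The secrets are no longer masked, and their bits may be correlated. We deal with this by revealing a \emph{sample} $W$. This is a list of $s$ independent uniform coordinates, where $s$ is uniform in $\{0,\dots,t-1\}$ and $t=\lceil\delta n\rceil$.

Let $F$ be a random variable such that $(\xi,F)$ is independent of $Z$. Call random variables $(U^i)_{i\in K}$ \emph{stable given $F$} if $\sum_i\Ent(U^i)\lesssim c$ and, for a random move,
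\begin{equation}\label{eq:stable}
\sum_j\E\,h^2\big(\law{U^i\mid\xi,F,Z_{-j},Z_j=z},\law{U^i\mid\xi,F,Z_{-j},Z_j=z'}\big)\lesssim\frac c{\delta k}.
\end{equation}

\begin{lemma}\label{lem:pin}
Let $(U^i)$ be stable given $F$. Let $W$ be an independent sample and put $F^+=(F,W,\xi_W)$. Then
\[ \sum_{i\in K}\I[Y_i:U^i\mid F^+,Z]\lesssim\delta n+\frac c{\delta k}\log\frac1\delta. \]
\end{lemma}
\begin{proof}
With an independent random split $L$, put
\[ H^i_j=(F^+,Z_{-j},L_j,\xi^i_{B_i\cap L_j}),\qquad a^i_j(z)=\I[\xi^i_j:U^i\mid H^i_j,Z_j=z]. \]
The chain rule, applied in a random order, shows that the sum in the lemma equals $2\sum_j\E\,a^i_j(z)$, with the expectation over a random move.

The law of $(\xi,H^i_j)$ does not depend on $Z_j$. We may therefore apply Lemma~\ref{lem:bit} for each value of $H^i_j$, comparing $Z_j=z$ with $Z_j=z'$. By data processing, the Hellinger terms are bounded by those of \eqref{eq:stable}. This gives
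\[ \sum_j\E\,a^i_j(z)\lesssim\delta n+\Big(\sum_j\E\,a^i_j(z')+\frac c{\delta k}\Big)\log\frac1\delta. \]

It remains to bound the terms in which $i$ is not a holder of $j$. Let $D_i=(F,Z,L,\xi^i_{B_i\cap L})$, which does not depend on $j$. If $i\notin Z_j$, then $B_i\cap L_j=B_i\cap L$. Given $L_j$, the event $j\in L$ is independent of all the other variables. Hence
\[ \sum_j\E\,a^i_j(z')\le\frac1{|K|-2}\sum_{i\in K}\sum_j\I[\xi^i_j:U^i\mid D_i,W,\xi_W]. \]
View $W$ as a prefix of a list $J=(J_1,\dots,J_t)$ of independent uniform coordinates. By the chain rule, the inner sum is at most
\[ \frac nt\sum_{s=0}^{t-1}\I[\xi_{J_{s+1}}:U^i\mid D_i,J,\xi_{J_1},\dots,\xi_{J_s}]\le\frac{\Ent(U^i)}\delta. \]
Thus $\sum_j\E\,a^i_j(z')\lesssim c/(\delta k)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
The public coins are $M$, $Z$ and two independent samples $W,W'$. Let $T=\{j:M_j=1\}$. In the opening phase, Alice and Bob exchange their bits on $T$, $W$ and $W'$, so $c_0\le6\delta n$. Put
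\[ F_0=(M,\xi_T),\qquad F_1=(F_0,W,\xi_W),\qquad F_2=(F_1,W',\xi_{W'}), \]
and let $C_i=(F_1,Z)$ and $C_i'=(F_2,Z)$. The law of $X^i$ depends only on $M,Z,\xi_T$ and $Y_i$, so this is an embedding.

The views $\Pi^i$ are stable given $F_0$, and also given $F_1$, by \eqref{eq:entropy}, \eqref{eq:move} and convexity. Lemma~\ref{lem:pin} with $F=F_0$ bounds $\sum_i\I[Y_i:\Pi^i\mid C_i]$.

We claim that the views with ticks are stable given $F_1$. Ticks lengthen a view by only a constant factor, so the entropy condition holds. Fix $F_1$, $Z_{-j}$ and a move. Let $P_\xi,P'_\xi$ be the laws of $\Pi^i$ given $\xi$ when $Z_j=z$ and $Z_j=z'$. Let $Q,Q'$ be their averages over the law of $\xi$ given $F_1$. The predictions $q_v,q'_v$ in the two experiments are the reply probabilities of $Q,Q'$. By Cauchy--Schwarz,
\[ \E_\xi\sqrt{P_\xi(v)P'_\xi(v)}\le\sqrt{Q(v)Q'(v)}. \]
Lemma~\ref{lem:ticks}, Fact~\ref{fact}(iii) and convexity now give
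\[ \E_\xi h^2(\widehat P_\xi,\widehat P'_\xi)\le2\E_\xi h^2(P_\xi,P'_\xi)+h^2(Q,Q')\le3\E_\xi h^2(P_\xi,P'_\xi). \]
This proves the claim. The ticks do not depend on $W'$, so Lemma~\ref{lem:pin} with $F=F_1$ bounds $\sum_i\I[Y_i:\widehat\Pi^i\mid C'_i]$.
\end{proof}

\section{Information cost \& communication}\label{sec:comm}

We now convert the information cost of an embedding into two-party communication, losing only a constant factor.

\begin{theorem}\label{thm:sim}
For every embedding and every deterministic protocol $\Pi$, there is a randomized two-party protocol of worst-case cost $O(\IC(\Pi))$ in which Alice and Bob agree on a transcript $\Pi'$. The laws of $(\xi,\Pi')$ and $(\xi,\Pi)$ are within statistical distance $1/10$.
\end{theorem}

The main step is a compression lemma in which the parties share a clock $\lambda$. Put $\psi(d,\lambda)=\lambda+d\log(2+d/\lambda)$, with $\psi(0,0)=0$.

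\begin{lemma}\label{lem:compress}
Consider a finite binary tree in which each internal node $v$ belongs to Alice or Bob. Its owner knows $p_v\in[0,1]$, and both parties know $q_v\in[0,1]$ and $\lambda_v\ge0$. Let $P$ be the law of the path from the root that takes the $1$-edge at $v$ with probability $p_v$. Then Alice and Bob can agree on a path with law exactly $P$ using expected communication
\[ O\Big(1+\E_P\sum_{v\text{ on the path}}\psi\big(h^2(p_v,q_v),\lambda_v\big)\Big). \]
\end{lemma}
\begin{proof}
Adding the reciprocal of the depth to every $\lambda_v$ increases the sum by at most $1$, so assume $\lambda_v>0$. Put $d_v=h^2(p_v,q_v)$ and $\theta_v=\min\{1,300d_v\}$.

\emph{Splitting a step.} We drop the subscript $v$. There are $\tilde p,\bar p\in[0,1]$, with $\tilde p$ supported within the support of $q$, such that
\begin{equation}\label{eq:split}
p=(1-\theta)\tilde p+\theta\bar p,\qquad(1-\theta)\,\E_{b\sim q}\big(\tilde p(b)/q(b)\big)^4\le1-\theta/2.
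\end{equation}
To see this, assume by symmetry that $q\le1/2$. If $p\le2q$, take $\tilde p=\bar p=p$. Under $q$, the variable $\epsilon=p(b)/q(b)-1$ has mean zero, lies in $[-1,1]$ and satisfies $\E\epsilon^2\le12d$. So $\E(1+\epsilon)^4\le1+132d$, which gives \eqref{eq:split}. If $p>2q$, then $d\ge(\sqrt p-\sqrt q)^2/2\ge p/24$, and so $\theta\ge p$. In this case take $\tilde p=q$ and $\bar p=(p-(1-\theta)q)/\theta$.

Thus $P$ can be generated as follows. At $v$, draw a uniform label $u_v\in[0,1]$, and call $v$ a \emph{stop} if $u_v<\theta_v$. Use $\bar p_v$ at a stop and $\tilde p_v$ otherwise. The simulation works in stages, each of which advances through the next stop or to a leaf.

\emph{Sampling a path.} Let $Q$ be the law of a labelled path $\omega$ from the current node to a leaf, with edges drawn according to $q$ and with independent uniform labels. Let $A(\omega)$ be the product of $\tilde p_v(b_v)/q_v(b_v)$ over Alice's nodes before her first stop, where $b_v$ is the edge taken at $v$. Define $B(\omega)$ in the same way for Bob.

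Then $ABQ$ is a probability law. It describes the process in which each party uses $\tilde p$ before its own first stop and $q$ from then on. Up to the first stop of either party, this agrees with the process that generates $P$. Induction from the leaves shows that $\E_QA^4\le2$, because at a node of Alice \eqref{eq:split} gives the bound $\theta+2(1-\theta/2)=2$. Likewise $\E_QB^4\le2$.

We sample from $ABQ$ with a public Poisson process, as is done for one sender in \cite{LE}. Its points are triples $(\omega,a,b)$, and its intensity is $Q$ times Lebesgue measure on $[0,\infty)^2$. Call a point \emph{good} if $a<A(\omega)$ and $b<B(\omega)$. The number of good points is Poisson with mean $1$. If there is any, the path of a uniformly chosen good point has law $ABQ$.

Number the points in increasing order of $\max\{a,b\}$. The values $\max\{a,b\}^2$ are the arrival times $t_1<t_2<\cdots$ of a Poisson process of rate $1$, and the paths are independent samples from $Q$. Let $n_A$ be the largest index of a point with $\max\{a,b\}<A(\omega)$, or $0$ if there is none. Define $n_B$ similarly. Then
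\[ \E\,n_A\le\sum_ss\Pr[t_s<A^2]=\E_Q[A^2+A^4/2]<3, \]
and the same holds for $n_B$. Every good point has index at most $\max\{n_A,n_B\}$. The parties exchange $n_A$ and $n_B$ in unary, and then the outcomes of their tests on all points up to the larger index. They choose a good point with public coins, or start afresh if there is none. The expected cost is $O(1)$.

\emph{Locating the stop.} Number the internal nodes of the chosen path as $1,\dots,s$. Let $\sigma$ be the first stop, or $s+1$ if there is none. Let $\Lambda_t$ be the sum of $\lambda$ over the nodes numbered at most $t$. Give position $s+1$ the weight $1$, and give each $t\le s$ the public weight
\[ w_t=\sum_{g\ge1}8^{-g}\,\mathbf 1[u_t\le2^g\lambda_t\text{ and }\Lambda_t\le2^g]. \]
Under $ABQ$ each label is uniform given the past. So the total weight $w$ satisfies $\E w\le1+\sum_g8^{-g}4^g=2$. If $\sigma\le s$, then $u_\sigma<\theta_\sigma$, and hence
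\[ \log(1/w_\sigma)\lesssim\Lambda_\sigma+\log(2+\theta_\sigma/\lambda_\sigma). \]

The parties find $\sigma$ by weighted binary search \cite{GM}. They lay the weights side by side as intervals and repeatedly halve the range containing the midpoint of the interval of $\sigma$. After at most $\log_2(w/w_\sigma)+2$ halvings, no other midpoint remains. Each halving is a question of the form ``is $\sigma\le t$?'', which one bit from each party answers.

If $\sigma=s+1$, the path is complete. Otherwise the parties keep the path up to $\sigma$. The owner of $\sigma$ sends a bit drawn from $\bar p_\sigma$, and the next stage starts at the resulting child.

The final path has law $P$, and a node $v$ on it is a stop with probability $\theta_v$ given the past. The number of stages is at most one more than the number of stops. Adding up the stages, the expected cost is
\[ O\Big(1+\E_P\sum_v\big(\lambda_v+\theta_v\log(2+\theta_v/\lambda_v)\big)\Big). \]
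The lemma follows since $\theta_v\le300d_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Alice and Bob run the opening phase. They then consider the tree whose nodes are the ticks and replies of the players in $K$, in the order in which they occur. The moves of the coordinator and of the other players are determined by $\Gamma$ and the earlier replies. By Observation~\ref{obs:local}, the owner of each node knows its true probability, which is $d_v/2$ for a tick and $p_v$ for a reply.

For a tick of player $i$, let $\lambda$ be the probability that it equals $1$ given $C'_i$ and the part of $\widehat\Pi^i$ before it. Both parties know $\lambda$. At the tick, use $\lambda$ as both the prediction and the clock. At the following reply, use the prediction $q_v$ and the same clock $\lambda$.

Since $h^2(d_v/2,\lambda)\le d_v/2+\lambda$, the two nodes together contribute $O(\psi(d_v/2,\lambda))$ to the bound of Lemma~\ref{lem:compress}. The inequality $D(a\|\lambda)\ge a\log(a/\lambda)-a+\lambda$ gives
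\[ \psi(a,\lambda)\le D(a\|\lambda)+a+2\lambda. \]
Sum over the steps of player $i$. The chain rule, with the terms for all other symbols of the view dropped, gives
\begin{gather*}
\E\sum_vD(d_v/2\,\|\,\lambda)\le\I[Y_i:\widehat\Pi^i\mid C'_i],\\
\E\sum_v\lambda=\E\sum_vd_v/2\le\E\sum_vD(p_v\|q_v)\le\I[Y_i:\Pi^i\mid C_i].
\end{gather*}
So $\Pi$ can be sampled exactly with expected communication $O(1+\IC(\Pi))$. This is $O(\IC(\Pi))$ if $\IC(\Pi)\ge1/200$.

If $\IC(\Pi)<1/200$, the parties instead follow the opening phase by drawing every reply from $q_v$ with public coins. The expected cost is $c_0\le\IC(\Pi)$. The relative entropy of the true law of $(\xi,\Gamma,\Pi)$ with respect to the simulated law is $\sum_i\E\sum_vD(p_v\|q_v)<1/200$. By Pinsker's inequality, the error is at most $1/20$.

In either case, aborting at $20$ times the expected cost adds an error of at most $1/20$.
\end{proof}

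\begin{proof}[Proofs of Theorems~\ref{thm:composed} and~\ref{thm:general}]
We may assume that $f$ is not constant. Suppose that $f$ is embedded into $g$ as in one of the three propositions. Take a protocol for $g$ with error $1/10$ and cost $c\lesssim R_k(g)$. By Observation~\ref{obs:k}, $c\ge k/3$. The embedded inputs do not depend on the protocol. So for any $\mu$, we can fix the protocol's coins in such a way that its error on these inputs is at most $1/10$. Theorem~\ref{thm:sim} then gives a two-party protocol for $f$ with error at most $1/5$ under $\mu$. By Yao's minimax principle, Propositions~\ref{prop:ell}, \ref{prop:k} and~\ref{prop:gen} yield
\[ R_2(f)\lesssim\frac{R_2(f\circ\OR_\ell)}\ell,\qquad R_2(f)\lesssim\frac{R_k(f\circ\OR_2)}k,\qquad R_2(f)\le\kappa\Big(\delta n+\frac{R_k(f)}{\delta k}\log\frac1\delta\Big), \]
for an absolute constant $\kappa\ge2$. The first two inequalities also hold for $1\le\ell\le5$ and $2\le k\le4$ respectively, by restriction.

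The function $f\circ\OR_\ell$ restricts to $(f\circ\OR_{\lfloor\ell/2\rfloor})\circ\OR_2$. Therefore
\[ R_k(f\circ\OR_\ell)\gtrsim k\,R_2(f\circ\OR_{\lfloor\ell/2\rfloor})\gtrsim k\ell\,R_2(f), \]
which is Theorem~\ref{thm:composed}.

For Theorem~\ref{thm:general} with $k\ge5$, take $\delta=r/(2\kappa n)\le1/2$ in the third inequality. This gives $R_k(f)\ge kr^2/(4\kappa^2n\log(2\kappa n/r))$. For $k\le4$ the theorem follows from $R_k(f)\ge r$ and $r\le2n$.
\end{proof}

\section{Optimality of the quadratic bound}

The example is a function whose value is almost determined by any $2r$ elements of a large union. A player with many elements can supply them alone. If all players have few elements, a random sample is cheap for each of them.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
For bounded $n$ a single variable will do, so let $n$ be large and put $N=\lfloor n/2\rfloor$. After decreasing $r$ by at most a constant factor, we may assume $r\le N/100$. Let $t=\lceil2\log_2(2N/r)\rceil+1$. There are sets $A_u\subseteq[N]$, for $u\in\{0,1\}^r$, such that
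\begin{enumerate}
\item each set has at least $N/4$ elements, and any two differ in at least $N/4$ positions;
\item every set of $2r$ positions is contained in fewer than $t$ of them.
\end{enumerate}
Indeed, uniformly random sets violate the first condition with probability at most $4^re^{-N/8}<1/2$. They violate the second with probability at most $\binom N{2r}2^{rt}2^{-2rt}\le1/2$.

Define $f$ on the strings whose zeros form $A_u$ in the first $N$ positions and $A_v$ in the next $N$. Its value is the inner product of $u$ and $v$ modulo $2$. Giving $A_u$ to Alice and $A_v$ to Bob shows that $R_2(f)=\Omega(r)$, since inner product on $r$ bits requires $\Omega(r)$ communication \cite{CG}.

The coordinator finds $u$ as follows, and then finds $v$ in the same way. Each player first reports whether it holds at least $2r$ elements of $[N]$. If some player does, one such player sends $2r$ of them, using $O(r\log(4n/r))$ bits.

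Otherwise, public coins select a set $S\subseteq[N]$ by including each position independently with probability $\min\{1,400r/N\}$. Every player sends $X^i\cap S$. With probability at least $0.99$, these sets together contain at least $2r$ elements. A subset of $S$ of size $s\ge1$ can be encoded in
\[ O\big(1+s\log(2|S|/s)\big)=O\big(1+s\log(4n/r)+|S|r/n\big) \]
bits, and the empty set in $O(1)$ bits. Here $\E s\lesssim r^2/n$ and $\E|S|\lesssim r$. So each player sends $O(1+(r^2/n)\log(4n/r))$ bits in expectation.

Fewer than $t$ candidates for $u$ now remain. All players report their bits at $O(\log t)$ public random positions. With probability at least $0.99$ this eliminates every wrong candidate. Aborting at $100$ times the bound on the expected cost gives the stated worst-case bound, with total error below $1/3$.
\end{proof}

\begin{remark}
Three questions are not settled here. A factor $O(\log^2(4n/r))$ separates our upper and lower bounds on the least possible $R_k(f)$. The function in Theorem~\ref{thm:tight} is partial, and we do not know whether total functions satisfy $R_k(f)\ge kR_2(f)/\mathrm{polylog}(n)$. Finally, whether the two sides of \eqref{eq:sandwich} agree for every $f$ is a two-party problem, namely randomized lifting with a gadget of constant size.
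\end{remark}

\begin{thebibliography}{99}
\bibitem{BBCR} B. Barak, M. Braverman, X. Chen and A. Rao. How to compress interactive communication. \emph{SIAM J. Comput.}, 2013.
\bibitem{BJKS} Z. Bar-Yossef, T. S. Jayram, R. Kumar and D. Sivakumar. An information statistics approach to data stream and communication complexity. \emph{J. Comput. Syst. Sci.}, 2004.
\bibitem{BEOPV} M. Braverman, F. Ellen, R. Oshman, T. Pitassi and V. Vaikuntanathan. A tight bound for set disjointness in the message-passing model. \emph{FOCS}, 2013. arXiv:1305.4696.
\bibitem{CM} A. Chattopadhyay and S. Mukhopadhyay. Tribes is hard in the message passing model. \emph{STACS}, 2015.
\bibitem{CR} A. Chattopadhyay and A. Rudra. The range of topological effects on communication. \emph{ICALP}, 2015. arXiv:1504.06602.
\bibitem{CG} B. Chor and O. Goldreich. Unbiased bits from sources of weak randomness and probabilistic communication complexity. \emph{SIAM J. Comput.}, 1988.
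\bibitem{DF} D. Dolev and T. Feder. Determinism vs.\ nondeterminism in multiparty communication complexity. \emph{SIAM J. Comput.}, 1992.
\bibitem{GKR} A. Ganor, G. Kol and R. Raz. Exponential separation of communication and external information. \emph{STOC}, 2016.
\bibitem{GM} E. N. Gilbert and E. F. Moore. Variable-length binary encodings. \emph{Bell Syst. Tech. J.}, 1959.
\bibitem{GJ} M. G\"o\"os and T. S. Jayram. A composition theorem for conical juntas. \emph{CCC}, 2016.
\bibitem{GP} M. G\"o\"os and T. Pitassi. Communication lower bounds via critical block sensitivity. \emph{STOC}, 2014.
\bibitem{JKR} T. S. Jayram, S. Kopparty and P. Raghavendra. On the communication complexity of read-once $\mathrm{AC}^0$ formulae. \emph{CCC}, 2009.
\bibitem{JKS} T. S. Jayram, R. Kumar and D. Sivakumar. Two applications of information complexity. \emph{STOC}, 2003.
\bibitem{KS} B. Kalyanasundaram and G. Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM J. Discrete Math.}, 1992.
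\bibitem{LE} C. T. Li and A. El Gamal. Strong functional representation lemma and applications to coding theorems. \emph{IEEE Trans. Inf. Theory}, 2018.
\bibitem{PVZ} J. M. Phillips, E. Verbin and Q. Zhang. Lower bounds for number-in-hand multiparty communication complexity, made easy. \emph{SODA}, 2012.
\bibitem{RT} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{SODA}, 2012.
\bibitem{RU} A. Ros\'en and F. Urrutia. A new approach to multi-party peer-to-peer communication complexity. \emph{ITCS}, 2019. arXiv:1901.01178.
\bibitem{SW} M. Saks and A. Wigderson. Probabilistic Boolean decision trees and the complexity of evaluating game trees. \emph{FOCS}, 1986.
\bibitem{Saw} P. Sawettamalya. Weak composition theorems for randomized communication. arXiv:2611.16192, 2026.
\bibitem{WZ12} D. P. Woodruff and Q. Zhang. Tight bounds for distributed functional monitoring. \emph{STOC}, 2012.
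\bibitem{WZ14} D. P. Woodruff and Q. Zhang. An optimal lower bound for distinct elements in the message passing model. \emph{SODA}, 2014.
\bibitem{Yao} A. C.-C. Yao. Some complexity questions related to distributive computing. \emph{STOC}, 1979.
\end{thebibliography}

\end{document}
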